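# Short proofs of mixture model inconsistency for the number of clusters, and a correction for Gibbs-type priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alamichel, Bystrova, Arbel and Kon Kam King state that the posterior number of clusters is inconsistent under Gibbs-type priors and under three multinomial processes. Their proofs use a second-order Laplace approximation and sums of generalized factorial coefficients. We replace both by elementary arguments of a few lines. The multinomial result is recovered exactly as stated, with an explicit constant. The Gibbs-type result is false in its stated generality. We prove it under a mild tail condition, and we prove inconsistency without that condition whenever the true number of components is at least two. Two counterexamples show that neither restriction can be removed.

**Keywords:** Clustering; Gibbs-type process; Multinomial process; Posterior inconsistency

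## 1 Introduction

**Motivation.** The number of components of a mixture is often estimated from the posterior distribution of $K_n$, the number of clusters among observations $X_{1:n}$. If the data come from $k$ components, one hopes that $\Pi(K_n=k\mid X_{1:n})$ tends to one. This fails when the prior makes it too cheap to move one observation into a cluster of its own. The aim of this article is to bound that cost as directly as possible.

**Known asymptotic results.** Miller and Harrison (2014) give a condition on the partition distribution which, together with a condition on the likelihood, implies

$$
\limsup_{n\to\infty}\Pi(K_n=k\mid X_{1:n})<1\quad\text{almost surely.}\tag{1}
$$

They verify it for the Dirichlet and Pitman–Yor processes. Yang et al. (2019) bound ratios of successive posterior probabilities for the same priors, and Ascolani (2026) obtains the growth rate of $K_n$ for Dirichlet process mixtures with large concentration parameter. A prior on that parameter can restore consistency in the Dirichlet case (Ascolani et al., 2023), whereas Lawless et al. (2023) find inconsistency in a Pitman–Yor counterpart.

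The closest work is Alamichel et al. (2024), hereafter ABAK. Their Proposition 1 asserts the Miller–Harrison condition, and hence (1), for every $k$ and every Gibbs-type process with $0\le\sigma<1$. Its proof adapts the Laplace approximation of Arbel and Favaro (2021). Their Proposition 2 treats the Dirichlet, Pitman–Yor and normalized generalized gamma multinomial processes by three separate computations, the last of which depends on their Proposition 1.

**Contributions and outline.** Our results are summarized in Table 1.

- For Gibbs-type processes, we obtain (1) under a tail condition by splitting one integral at a multiple of $n$. For $k\ge2$, a ratio test gives inconsistency with no tail condition (Proposition 1).
- One argument covers all three multinomial processes. It uses neither their partition formulas nor the Gibbs-type result (Proposition 2).
- Proposition 1 of ABAK cannot be proved as printed, because both of its conclusions fail for some Gibbs-type processes (Proposition 3).

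| Prior | $k=1$ | $k\ge2$ |
|---|---|---|
| Multinomial processes with $K>k$ components | (1) holds | (1) holds |
| Dirichlet, or Gibbs-type with the tail condition | (1) holds | (1) holds |
| Arbitrary Gibbs-type, $0<\sigma<1$ | can be consistent | inconsistent, but (1) can fail |

*Table 1: Behavior of the posterior at $k$ clusters, under the likelihood condition of Miller and Harrison.*

Section 2 fixes the models. Section 3 states the inconsistency results and Section 4 the counterexamples. The proofs are in Appendices A and B respectively, and Appendix A does not depend on Appendix B.

## 2 Mixture models and mixing measures

### 2.1 Partition-based mixtures

Let $\mathcal A_k(n)$ be the set of partitions of $[n]=\{1,\dots,n\}$ into $k$ blocks. A partition $A$ is drawn with probability $p(A)$. Each block independently receives a parameter $\theta$ with density $\pi$, and its observations are drawn independently from $f(\cdot\mid\theta)$. Thus

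$$
\Pi(A\mid X_{1:n})\propto p(A)\prod_{J\in A}m(X_J),\qquad m(X_J)=\int\prod_{j\in J}f(X_j\mid\theta)\,\pi(\theta)\,\mathrm d\theta .
$$

The marginals $m$ are assumed finite, and the posterior is set to zero if its normalizing constant vanishes. Our partitions are unordered. Ordering the blocks, as ABAK do, only multiplies the quantity $c_n(k)$ below by $k+1$.

### 2.2 Gibbs-type processes

Write $(x)_r=x(x+1)\cdots(x+r-1)$. A Gibbs-type partition has

$$
p(A)=V_{n,k}\prod_{J\in A}(1-\sigma)_{|J|-1},\qquad A\in\mathcal A_k(n),\tag{2}
$$

where $V_{1,1}=1$ and

$$
V_{n,k}=(n-k\sigma)V_{n+1,k}+V_{n+1,k+1}.\tag{3}
$$

We consider the same class as ABAK. The case $\sigma=0$ means the Dirichlet process. For $0<\sigma<1$, let $f_\sigma$ be the stable density with Laplace transform $e^{-u^\sigma}$. It is positive on $(0,\infty)$ and of order $t^{-1-\sigma}$ at infinity. The process is specified by a function $h\ge0$ with $\int hf_\sigma=1$, through

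$$
V_{n,k}=\frac{\sigma^k}{\Gamma(n-k\sigma)}\int_0^\infty\Phi_{n,k}\,\mathrm d\mu_k,\tag{4}
$$

where

$$
\mu_k(\mathrm dt)=t^{-k\sigma-1}h(t)\,\mathrm dt,\qquad \Phi_{n,k}(t)=\int_0^t\Big(1-\frac st\Big)^{n-k\sigma-1}f_\sigma(s)\,\mathrm ds .
$$

This is the usual double integral over $(t,p)$ (Pitman, 2003; Gnedin and Pitman, 2006), written with $s=(1-p)t$. In particular $V_{n,k}>0$.

Two families have explicit weights. The Pitman–Yor (PY) process with $\alpha>-\sigma$ has $V_{n,k+1}=(\alpha+k\sigma)V_{n,k}$. It is the Dirichlet process when $\sigma=0$, and has $h(t)\propto t^{-\alpha}$ otherwise. The normalized generalized gamma (NGG) process with $\beta>0$ has $h(t)\propto\exp(-\beta^{1/\sigma}t)$ and

$$
V_{n,k}=\frac{e^\beta\sigma^{k-1}}{\Gamma(n)}\int_\beta^\infty s^{k-1}\big(1-(\beta/s)^{1/\sigma}\big)^{n-1}e^{-s}\,\mathrm ds .
$$

The binomial theorem turns this into the alternating sum of Lijoi et al. (2007). The boundary cases $\beta=0$ and $\sigma=0$ of the NGG family are PY processes.

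Since $s\ge\beta$ in the last integral, both families satisfy

$$
V_{n,\ell+1}\ge\varepsilon V_{n,\ell}\quad\text{for all }1\le\ell<n,\tag{5}
$$

with $\varepsilon=\alpha+\sigma>0$ for PY and $\varepsilon=\sigma\beta>0$ for NGG.

### 2.3 Finite-dimensional representations

The Dirichlet, PY and NGG multinomial processes are obtained by giving the corresponding process a base measure that is uniform on $K$ atoms drawn from $\pi$ (Lijoi et al., 2020, 2024). Each weight of the underlying process is therefore assigned to one of the $K$ atoms, independently and uniformly. Equivalently, the partition is generated in three steps:

1. Draw a latent partition from (2).
2. Give its blocks independent uniform colors in $[K]$.
3. Merge blocks of the same color.

See Bassetti and Ladelli (2019) for this representation with general base measures.

### 2.4 Posterior consistency

The posterior is *consistent* at $k$ if $\Pi(K_n=k\mid X_{1:n})\to1$ in probability, and *inconsistent* otherwise. Property (1) is stronger than inconsistency, since it also excludes concentration along a subsequence.

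## 3 Inconsistency results

### 3.1 The criterion of Miller and Harrison

If $j$ is not a singleton of $A\in\mathcal A_k(n)$, let $B(A,j)\in\mathcal A_{k+1}(n)$ be the result of moving $j$ to a new block. For $n>k$, put

$$
c_n(k)=\frac1n\max_{A,\,j}\frac{p(A)}{p(B(A,j))},
$$

where $0/0=0$ and $y/0=\infty$ for $y>0$. All conditions below refer to a fixed $k$.

**Condition 1.** $\limsup_{n\to\infty}c_n(k)<\infty$.

**Condition 2** (Miller and Harrison, 2014, Condition 4). Almost surely, there exist $c<\infty$ and $\eta>0$ such that, for all large $n$ and all $A\in\mathcal A_k(n)$, at least $\eta n$ indices $j$ satisfy

$$
m(X_J)\le c\,m(X_{J\setminus\{j\}})\,m(X_j),\qquad\text{where } j\in J\in A .
$$

Condition 2 does not involve the partition distribution, and ABAK also assume it.

**Theorem 1** (Miller and Harrison, 2014). *Assume Condition 2. If $c_n(k)$ is bounded along a subsequence, then (1) holds along that subsequence, so the posterior is inconsistent at $k$. In particular, Conditions 1 and 2 imply (1).*

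The original theorem concerns the full sequence. Its proof works equally well for subsequences, and is recalled in Appendix A.

### 3.2 Gibbs-type and multinomial processes

For $0<\sigma<1$ we use the following condition on the tail of $h$.

**Condition 3.** There exist $b>1$ and $C<\infty$ such that $\mu_k((bx,\infty))\le C\mu_k((x,bx])$ for all large $x$.

**Proposition 1** (Gibbs-type processes).

*(a) Condition 1 holds for the Dirichlet process, and for every Gibbs-type process with $0<\sigma<1$ that satisfies Condition 3. Under Condition 2, (1) follows.*

*(b) For every Gibbs-type process with $0<\sigma<1$ and every $k\ge2$, we have $\liminf_n c_n(k)<\infty$. Under Condition 2, the posterior is inconsistent at $k$.*

**Proposition 2** (Multinomial processes). *For the Dirichlet, PY and NGG multinomial processes with $K$ components, and $k<\min(n,K)$,*

$$
c_n(k)\le\frac{K}{K-k}\Big(\frac1\varepsilon+\frac1n\Big),
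$$

*with $\varepsilon$ as in (5). Hence Condition 1 holds for all $k<K$, and under Condition 2 so does (1).*

For Proposition 1(a), a fixed fraction of the integral (4) comes from $t\le bn$. On that range, raising $k$ by one loses at most a factor of order $n^\sigma$, which the gamma function gives back. For Proposition 1(b), the recurrence would otherwise force a probability to exceed one. For Proposition 2, the last observation forms a new cluster whenever it opens a latent block and draws an unused color.

Condition 3 is easy to check.

**Lemma 1.**

*(a) Condition 3 holds if $t^\lambda h(t)$ is eventually nonincreasing for some $\lambda>-k\sigma$.*

*(b) Suppose that $h$ is eventually positive and differentiable, and that $\varphi_h(t)=-th'(t)/h(t)$ has a limit $L\in[-\infty,\infty]$ as $t\to\infty$. Then Condition 3 holds unless $k=1$ and $L=-\sigma$.*

Part (a) covers the PY and NGG processes for every $k$, as well as every $h$ that is eventually nonincreasing. Part (b) corresponds to the case distinction in the proof of ABAK, where $\varphi_h$, evaluated at the mode of the integrand, either converges or blows up. The next section shows that their claim can fail in the one case excluded from (b).

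## 4 Consistency results

Fix $0<\sigma<1$ and integers $M\ge k\ge1$. Consider the model and data

$$
\pi=\mathrm{Unif}(0,M],\qquad f(x\mid\theta)=\mathbb 1\{x=\lceil\theta\rceil\},\qquad X_1,X_2,\dots\overset{\text{iid}}\sim\mathrm{Unif}\{1,\dots,k\}.\tag{6}
$$

The data come from a mixture of $k$ kernels of the model. For nonempty $J$, the marginal $m(X_J)$ equals $1/M$ if the observations in $J$ coincide, and zero otherwise. So Condition 2 holds with $c=M$ and $\eta=1$.

**Proposition 3** (Counterexamples). *In model (6), let $M$ be large enough in terms of $\sigma$ and $k$.*

*(a) If $k=1$ and $h(t)\propto t^\sigma/\log^2(e+t)$, then $\Pi(K_n=1\mid X_{1:n})\to1$ almost surely.*

*(b) There is a bounded, smooth, positive $h$, the same for all $k$, such that $\limsup_n\Pi(K_n=k\mid X_{1:n})=1$ almost surely.*

*In both cases (1) fails, and so does Condition 1 by Theorem 1.*

In example (a), $\varphi_h(t)\to-\sigma$. The proof in ABAK drops a finite limit of $\varphi_h$ from the expression $k\sigma+\varphi_h$, which here tends to zero. In example (b), $\varphi_h$ has no limit.

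## 5 Discussion

The conclusions of ABAK hold for all the named priors they study, and for a large class of other Gibbs-type priors. No expansion of $V_{n,k}$ is needed, because the Miller–Harrison criterion asks only for a one-sided bound up to a constant.

For arbitrary $h$, what remains true is inconsistency at every $k\ge2$. Proposition 3 shows that this can be neither extended to $k=1$ nor strengthened to (1). Condition 3 is sufficient for Condition 1, but we do not claim that it is necessary.

## References

Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. *Scandinavian Journal of Statistics*. arXiv:2210.14201.

Arbel, J. and Favaro, S. (2021). Approximating predictive probabilities of Gibbs-type priors. *Sankhya A*, 83, 496–519.

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

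Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika*, 110, 551–558.

Bassetti, F. and Ladelli, L. (2019). Clustering structure for species sampling sequences with general base measure. arXiv:1908.10727.

Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. *Journal of Mathematical Sciences*, 138, 5674–5685.

Lawless, C., Arbel, J., Alamichel, L. and Kon Kam King, G. (2023). Clustering inconsistency for Pitman–Yor mixture models with a prior on the precision but fixed discount parameter. *Fifth Symposium on Advances in Approximate Bayesian Inference*.

Lijoi, A., Mena, R. H. and Prünster, I. (2007). Controlling the reinforcement in Bayesian non-parametric mixture models. *Journal of the Royal Statistical Society B*, 69, 715–740.

Lijoi, A., Prünster, I. and Rigon, T. (2020). The Pitman–Yor multinomial process for mixture modelling. *Biometrika*, 107, 891–906.

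Lijoi, A., Prünster, I. and Rigon, T. (2024). Finite-dimensional discrete random structures and Bayesian clustering. *Journal of the American Statistical Association*, 119.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *Journal of Machine Learning Research*, 15, 3333–3370.

Pitman, J. (2003). Poisson–Kingman partitions. In *Statistics and Science: A Festschrift for Terry Speed*. Institute of Mathematical Statistics.

Yang, C.-Y., Xia, E., Ho, N. and Jordan, M. I. (2019). Posterior distribution for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.

## Appendix A: Proofs for Section 3

**Proof of Proposition 1.** If $j\in J\in A$ and $|J|\ge2$, then (2) gives $p(A)/p(B(A,j))=(|J|-1-\sigma)V_{n,k}/V_{n,k+1}$. Hence, as in Miller and Harrison (2014) and ABAK,

$$
c_n(k)\le V_{n,k}/V_{n,k+1}.
$$

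It suffices to bound this ratio, since the statements on the posterior then follow from Theorem 1.

(a) For the Dirichlet process the ratio is $1/\alpha$. Let $0<\sigma<1$ and let $n$ be large. Then $\Phi_{n,k}\le\Phi_{n,k+1}\le1$. For $t\ge n$, Bernoulli's inequality gives

$$
\Phi_{n,k}(t)\ge\int_0^1(1-s/n)^nf_\sigma(s)\,\mathrm ds\ge\int_0^1(1-s)f_\sigma(s)\,\mathrm ds=:\delta>0.\tag{7}
$$

By Condition 3,

$$
\int_{bn}^\infty\Phi_{n,k}\,\mathrm d\mu_k\le C\mu_k((n,bn])\le\frac C\delta\int_0^{bn}\Phi_{n,k}\,\mathrm d\mu_k .
$$

Since $\mathrm d\mu_k=t^\sigma\,\mathrm d\mu_{k+1}$, it follows that

$$
\int_0^\infty\Phi_{n,k}\,\mathrm d\mu_k\le\Big(1+\frac C\delta\Big)\int_0^{bn}\Phi_{n,k}\,\mathrm d\mu_k\le\Big(1+\frac C\delta\Big)(bn)^\sigma\int_0^\infty\Phi_{n,k+1}\,\mathrm d\mu_{k+1}.
$$

As $\Gamma(n-k\sigma)/\Gamma(n-k\sigma-\sigma)\sim n^\sigma$, formula (4) yields $\limsup_nV_{n,k}/V_{n,k+1}\le(1+C/\delta)b^\sigma/\sigma$.

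(b) We use Raabe's ratio test. Suppose that $V_{n,k+1}/V_{n,k}\to0$. Then (3) gives $V_{n,k}/V_{n+1,k}=n-k\sigma+o(1)$. For $n>k$, the prior probability that the partition consists of $k-1$ singletons and one larger block is

$$
u_n=\binom n{k-1}(1-\sigma)_{n-k}V_{n,k}>0 .
$$

Therefore

$$
\frac{u_{n+1}}{u_n}=\frac{n+1}{n+2-k}\cdot\frac{n+1-k-\sigma}{n-k\sigma+o(1)}=1+\frac{(k-1)\sigma+o(1)}n .
$$

Since $(k-1)\sigma>0$, this forces $u_n\to\infty$, contradicting $u_n\le1$. So $V_{n,k}/V_{n,k+1}$ is bounded along a subsequence. ∎

**Proof of Proposition 2.** Let $A\in\mathcal A_k(n)$ and $B=B(A,j)$. By exchangeability we may take $j=n$. Both partitions restrict to the same $A'\in\mathcal A_k(n-1)$, and $p(A')\ge p(A)$.

Condition on any colored latent partition of $[n-1]$ that produces $A'$, and let $\ell$ be its number of latent blocks. By (2), (3) and (5), element $n$ opens a new latent block with probability

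$$
\frac{V_{n,\ell+1}}{V_{n-1,\ell}}=\frac{V_{n,\ell+1}}{(n-1-\ell\sigma)V_{n,\ell}+V_{n,\ell+1}}\ge\frac\varepsilon{n+\varepsilon}.
$$

That block receives an unused color with probability $1-k/K$, and the resulting partition is then $B$. Averaging over the conditioning gives

$$
p(B)\ge\Big(1-\frac kK\Big)\frac\varepsilon{n+\varepsilon}\,p(A')\ge\Big(1-\frac kK\Big)\frac\varepsilon{n+\varepsilon}\,p(A),
$$

which is the stated bound. ∎

**Proof of Lemma 1.** (a) For large $t$ we have $h(2t)\le2^{-\lambda}h(t)$. Hence $\mu_k((2x,4x])\le\rho\,\mu_k((x,2x])$ for large $x$, where $\rho=2^{-\lambda-k\sigma}<1$. Summing over dyadic intervals gives Condition 3 with $b=2$ and $C=\rho/(1-\rho)$.

(b) The derivative of $\log(t^\lambda h(t))$ is $(\lambda-\varphi_h(t))/t$. If $L<-\sigma$, then $t^{-\sigma}h(t)$ eventually increases, which contradicts $\int hf_\sigma<\infty$. So $L\ge-\sigma$, and $L>-k\sigma$ outside the excluded case. Apply (a) with any $\lambda\in(-k\sigma,L)$. ∎

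**Proof of Theorem 1** (after Miller and Harrison). Work on the event in Condition 2, and take $n$ large in the subsequence. Each $A\in\mathcal A_k(n)$ has at least $\eta n-k$ non-singleton indices $j$ with

$$
\Pi(A\mid X_{1:n})\le c\,n\,c_n(k)\,\Pi(B(A,j)\mid X_{1:n}).
$$

A partition with $k+1$ blocks equals $B(A,j)$ for at most $k(k+1)$ pairs $(A,j)$. Summing over pairs gives

$$
(\eta-k/n)\,\Pi(K_n=k\mid X_{1:n})\le c\,k(k+1)\,c_n(k)\,\Pi(K_n=k+1\mid X_{1:n}).
$$

The two posterior probabilities sum to at most one, so the first stays bounded away from one along the subsequence. This excludes convergence to one in probability, which would give almost sure convergence along a further subsequence. ∎

## Appendix B: Proofs for Section 4

**Proof of Proposition 3.** Following Ascolani et al. (2023), we bound the posterior odds by separating the prior weights from a sum over partitions. Constants implied by $\lesssim$ and $\gtrsim$ do not depend on $n$.

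*Step 1: the sum over partitions.* Let $w_i=(1-\sigma)_{i-1}/i!$ for $i\ge1$, and

$$
S(N,r)=\sum_{A\in\mathcal A_r(N)}\prod_{J\in A}(1-\sigma)_{|J|-1}=\frac{N!}{r!}\sum_{i_1+\dots+i_r=N}w_{i_1}\cdots w_{i_r}.
$$

Since $w_i\asymp i^{-1-\sigma}$, the sum $W=\sum_iw_i$ is finite, and $w_i\le C_1r^2w_N$ whenever $i\ge N/r$, with $C_1$ depending only on $\sigma$. In every term above, one of the $r$ indices is at least $N/r$. Thus

$$
S(N,r)\le\frac{N!\,w_N}{r!}\,C_1r^3W^{r-1}\le\frac{D^r}{r!}\,S(N,1)
$$

for some $D=D(\sigma)\ge1$. Put $a=(1-\sigma)/2$ and $\gamma=a^\sigma/2$, and take $M\ge kD/\gamma$.

Almost surely, the counts $N_1,\dots,N_k$ of the $k$ values are all positive for large $n$. The posterior then charges only refinements of the partition by value. So $K_n\ge k$, and for $k<\ell\le n$ the multinomial theorem gives

$$
\frac{\Pi(K_n=\ell\mid X_{1:n})}{\Pi(K_n=k\mid X_{1:n})}
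=M^{k-\ell}\frac{V_{n,\ell}}{V_{n,k}}\sum_{\substack{r_1+\dots+r_k=\ell\\ r_i\ge1}}\ \prod_{i=1}^k\frac{S(N_i,r_i)}{S(N_i,1)}
\le M^k\,\frac{V_{n,\ell}}{V_{n,k}}\,\frac{\gamma^\ell}{\ell!}.\tag{8}
$$

*Step 2: the prior weights.* Write $z=(n/t)^\sigma$, so that $\mathrm dt/t=|\mathrm dz|/(\sigma z)$. For $n\ge1/a$ and $\ell\le n$ we have $n-\ell\sigma-1\ge an$, and hence

$$
\Phi_{n,\ell}(t)\le\int_0^\infty e^{-ans/t}f_\sigma(s)\,\mathrm ds=e^{-2\gamma z}.
$$

Also $\Gamma(n)/\Gamma(n-\ell\sigma)\le n^{\ell\sigma}$, because $(\log\Gamma)'(x)\le\log x$. Inserting these bounds in (4), and using (7) for the lower bound, we get

$$
\Gamma(n)V_{n,\ell}\le\int_0^\infty z^\ell e^{-2\gamma z}h(t)\frac{\mathrm dt}t,\qquad
\Gamma(n)V_{n,k}\gtrsim\int_n^\infty z^kh(t)\frac{\mathrm dt}t .
$$

Note that (7) did not use Condition 3. Now sum (8) over $\ell>k$, using $\sum_{\ell>k}(\gamma z)^\ell/\ell!\le z^{k+1}e^{\gamma z}$. This yields

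$$
\Pi(K_n\ne k\mid X_{1:n})\lesssim
\frac{\int_0^\infty z^{k+1}e^{-\gamma z}h(t)\,\mathrm dt/t}{\int_n^\infty z^kh(t)\,\mathrm dt/t}.\tag{9}
$$

The normalizing constant of $h$ cancels in (9), so we omit it below.

*Step 3: example (a).* The function $h(t)=t^\sigma/\log^2(e+t)$ is integrable against $f_\sigma$, and $zh(t)=n^\sigma/\log^2(e+t)$. With $k=1$, the denominator of (9) is at least $n^\sigma/\log(e+n)$. Splitting at $t=\sqrt n$ shows that the numerator is at most a constant times

$$
n^\sigma\big(e^{-\gamma n^{\sigma/2}}+(\log n)^{-2}\big).
$$

Hence $\Pi(K_n\ne1\mid X_{1:n})\lesssim1/\log n\to0$.

*Step 4: example (b).* Let $\chi\ge0$ be smooth, not identically zero, and supported in $[1,2]$. Set

$$
t_j=2^{3^j},\qquad h(t)=e^{-t}+\sum_{j\ge1}\chi(t/t_j).
$$

This function is bounded, smooth and positive. Take $n=t_j^2$, so that $t_{j+1}=n^{3/2}$. The term $\chi(t/t_{j+1})$ alone makes the denominator of (9) at least a constant times $n^{-k\sigma/2}$.

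For the numerator, split at $t=2\sqrt n$ and $t=n^{3/2}$. Between these points $h(t)=e^{-t}$, so the numerator is at most a constant times

$$
\int_{(\sqrt n/2)^\sigma}^\infty z^ke^{-\gamma z}\,\mathrm dz+e^{-2\sqrt n}+\int_0^{n^{-\sigma/2}}z^k\,\mathrm dz\ \lesssim\ n^{-(k+1)\sigma/2}.
$$

Hence $\Pi(K_n\ne k\mid X_{1:n})\lesssim n^{-\sigma/2}\to0$ along $n=t_j^2$. ∎
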